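\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[T1]{fontenc}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\Alg}{\mathcal{A}}
\newcommand{\Lie}{\mathcal{L}_\partial}
\newcommand{\Gm}{\mathrm{G}_m}
\newcommand{\Ga}{\mathrm{G}_a}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\etd}{etd}
\DeclareMathOperator{\ecl}{ecl}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\Aut}{Aut}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{notation}[defn]{Notation}
\theoremstyle{plain}
\newtheorem{Prop}[defn]{Proposition}
\newtheorem{theorem}[defn]{Theorem}
\newtheorem{cor}[defn]{Corollary}
\newtheorem{lem}[defn]{Lemma}
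\newtheorem{fact}[defn]{Fact}
\newtheorem*{claim}{Claim}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem*{corx}{Corollary}

\title[Integration in finite terms for arbitrary equations]{Integration in finite terms for arbitrary algebraic differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jaoui and Kirby proved that the exponentially algebraic solutions of a differential equation which is internal to the constants are elementary. We treat arbitrary algebraic differential equations, with no assumption of internality or of self-sufficiency.
\begin{itemize}
\item[(1)] Every exponentially algebraic function is reached by a tower of logarithmic steps, exponential steps and solutions of completely disintegrated strongly minimal equations. It is elementary exactly when the last kind of step does not occur.
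\item[(2)] All the exponentially algebraic relations in a differential field come from first integrals of the form $u+\sum c_i\log v_i$.
\end{itemize}
We answer the three questions of Jaoui and Kirby on minimal types. We also show that an exponentially algebraic function which is meromorphic in the plane is elementary.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A holomorphic function is \emph{exponentially algebraic} if it can be defined implicitly by a system of equations built from polynomials and the exponential. Equivalently, one of its restrictions is definable in the o-minimal structure $\mathbb R_{\mathrm{RE}}$ of restricted elementary functions. Elementary functions are examples, and so is the Lambert function, given by $we^w=z$, which is not elementary. This article is concerned with two problems.
\begin{itemize}
\item[(1)] What are the exponentially algebraic solutions of an algebraic differential equation, and which of them are elementary?
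\item[(2)] What are the exponentially algebraic relations between solutions of algebraic differential equations?
\end{itemize}
Jaoui and Kirby \cite{JK} studied them for the equations which have a differential Galois theory. We study them for all equations.

\subsection{Some history}
Abel stated that an integral of an algebraic function which is implicitly elementary is explicitly elementary. Proofs were given by Ritt \cite{Ritt} and Risch \cite{Risch}. Theorem A of \cite{JK} extends this to the solutions of any equation with elementary coefficients which is \emph{internal to the constants}, and then to the types which are analyzable in the constants. Theorem B of \cite{JK} says that the Galois group of an exponentially algebraic internal type is linear and abelian-by-finite. In both results the base field is \emph{self-sufficient}, meaning that the Ax--Schanuel inequality holds over it.

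Less is known for other equations. In order one, the link between elementary solutions and first integrals $u+\sum c_i\log v_i$ goes back to Mordukhai-Boltovski, see \cite[Chapter VII]{Ritt}. It was developed further by Singer \cite{Singer} and by Prelle and Singer \cite{PS}. The equations of Lambert and Kepler are shown in \cite{JK} to be strongly minimal and disintegrated, and the introduction of that paper ends with three questions.
\begin{itemize}
\item[(Q1)] Must a realization of a nontrivial locally modular minimal type be exponentially transcendental?
\item[(Q2)] Are there strongly minimal equations of arbitrarily large order with exponentially algebraic solutions?
\item[(Q3)] Must a strongly minimal equation with exponentially algebraic solutions be $\omega$-categorical?
\end{itemize}

\subsection{Abel's statement for arbitrary equations}
Let $k\subset L$ be algebraically closed differential fields with the same field of constants $C$. Set
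\begin{align*}
\EE(k)&=\Big\{u'+\sum c_i\frac{v_i'}{v_i} \;\Big|\; u\in k,\ v_i\in k^*,\ c_i\in C\Big\},\\
I(L)&=\Big\{du+\sum c_i\frac{dv_i}{v_i}\in\Omega^1(L/C) \;\Big|\; c_i\in C,\ u'+\sum c_i\frac{v_i'}{v_i}=0\Big\}.
\end{align*}
By Liouville's theorem, $\EE(k)$ is the set of elements of $k$ with an elementary integral. The elements of $I(L)$ are the differentials of the first integrals $u+\sum c_i\log v_i$, and $\dim_C I(L)/I(k)$ counts those which are independent over $k$.

We say that an element $t$ of finite order $n\geq 1$ over $k$, generating no new constants, is of \emph{Lambert type} over $k$ if:
\begin{itemize}
\item[(a)] its equation has $n$ independent first integrals: $\dim_C I(k\langle t\rangle^{alg})/I(k)=n$;
\item[(b)] $\tp(t/k)$ is the generic type of a strongly minimal set;
\item[(c)] this type is \emph{completely disintegrated}: any $r$ distinct realizations and their derivatives of order less than $n$ are $rn$ algebraically independent elements over $k$.
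\end{itemize}

\begin{thmx}[Theorem \ref{thmA}]\label{intro-A}
Let $k$ be any algebraically closed differential field and let $f$ lie in an extension of $k$ without new constants. Then $f$ is exponentially algebraic over $k$ if and only if there is a tower
$$k=k_0\subsetneq k_1\subsetneq\cdots\subsetneq k_l=k\langle f\rangle^{alg},\qquad k_j=k_{j-1}\langle t_j\rangle^{alg},$$
in which every step is of one of the following kinds:
\begin{itemize}
\item[(L)] $t_j'\in\EE(k_{j-1})$;
\item[(E)] $t_j'/t_j\in\EE(k_{j-1})$;
\item[(W)] $t_j$ is of Lambert type over $k_{j-1}$.
\end{itemize}
For any such tower, $f$ is elementary over $k$ if and only if no step is of kind \textup{(W)}.
\end{thmx}

A step of kind (W) is orthogonal to the constants, so it cannot occur when $\tp(f/k)$ is analyzable in the constants. That special case is Theorem A of \cite{JK}, now without self-sufficiency. In general, the theorem says that Abel's statement fails only in the way it fails for the Lambert function.

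\subsection{Exponentially algebraic relations and first integrals}
Exponential algebraic dependence defines a pregeometry, whose dimension is denoted by $\etd$. The second theorem computes it on every differential field.

\begin{thmx}[Theorem \ref{thmB}]\label{intro-B}
Let $k\subset L$ be algebraically closed differential fields with the same constants $C$. Then $f_1,\ldots,f_n\in L$ are exponentially algebraically independent over $k$ if and only if $df_1,\ldots,df_n$ are linearly independent in $\Omega^1(L/k)$ modulo the $L$-span of $I(L)$. In particular, if $\td(L/k)$ is finite, then
$$\etd(L/k)=\td(L/k)-\dim_C I(L)/I(k).$$
\end{thmx}

The proof uses the invariant one-forms of Ax \cite{Ax} and Rosenlicht \cite{Rosenlicht}, as do the proofs in \cite{JK}. For a strongly normal extension, it leads to an exact formula for the exponential transcendence degree (Corollary \ref{cor-Galois}). Theorem B of \cite{JK} is the case where this degree is zero, and it too holds without self-sufficiency.

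\subsection{The other cases of Zilber's trichotomy}
In order one, a strongly minimal set which is orthogonal to the constants is $\omega$-categorical, by a theorem of Hrushovski, see \cite{FM}. The equation of the $j$-function shows that this fails in higher order \cite{FS}. We prove that a single exponentially algebraic relation restores it.

\begin{thmx}[Theorem \ref{thmC}]\label{intro-C}
Let $p$ be a minimal type over an algebraically closed differential field $k$, orthogonal to the constants. Assume that the differential field generated over $k$ by some realizations of $p$ contains elements which are algebraically independent but exponentially algebraically dependent over $k$. Then $p$ is geometrically trivial and $\omega$-categorical.
\end{thmx}

The hypothesis is weaker than exponential algebraicity: it asks for one first integral, whatever the order. Invariant forms were used to control the relations between solutions by Hrushovski and Itai \cite{HI} in order one, and particular equations of order two with a logarithmic first integral are treated in \cite{FJMN,DN}.

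Theorem \ref{intro-C} answers (Q1) positively (Corollary \ref{cor-Manin}). It also answers (Q3) positively, with the unavoidable exception of equations of order one with elementary solutions, such as $y'=y$ (Corollary \ref{cor-sm}). The answer to (Q2) is positive as well. Write $\exp_n$ for the $n$-th iterate of the exponential.

\begin{corx}[Corollary \ref{cor-order}]
For every $n\geq1$, the solutions of $w+\exp_n(w)=z$ are of Lambert type and of order $n$ over $\C(z)^{alg}$.
\end{corx}

\subsection{Finite-valued functions}
The last theorem is a form of Abel's statement whose hypothesis bears on the function and not on an equation. We call a holomorphic germ \emph{finite-valued with countably many singularities} if it is algebraic over the field of meromorphic functions on $\mathbb P^1\setminus\Sigma$, for some closed countable set $\Sigma$.

\begin{thmx}[Theorem \ref{thmD}]\label{intro-D}
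A holomorphic germ can be obtained from $z$ by algebraic operations and exponentiations if and only if it is exponentially algebraic and finite-valued with countably many singularities. In particular, an exponentially algebraic function which is meromorphic on $\C$ is elementary.
\end{thmx}

The proof combines Theorem \ref{intro-B} with Borel's principle that a logarithm grows more slowly than its exponential. Anders\'en \cite{Andersen} used Nevanlinna theory in a related way for vector fields on tori with entire solutions. We do not know whether, more generally, an exponentially algebraic function with almost solvable monodromy in the sense of Khovanskii \cite{Khovanskii} must be elementary.

\section{Preliminaries on Liouville forms}

In this section, we collect what we need about one-forms and about exponential algebraicity. We refer to \cite{MMP,Pillay} for the model theory.

\begin{notation}
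Differential fields are ordinary and of characteristic zero. Unless stated otherwise, they are \emph{algebraically closed}, and $LF$ denotes the algebraic closure of the compositum of $L$ and $F$. We work in a large saturated differentially closed field $\UU$ with field of constants $\CC$. Types are taken in $\UU$ over small subfields, and $\Aut(L/k)$ is the group of differential automorphisms.
\end{notation}

\subsection{Liouville forms and first integrals}

\begin{fact}[{\cite[Proposition 4]{Rosenlicht}}]\label{fact-Ros}
Let $E\subset F$ be fields of characteristic zero with $E$ algebraically closed. Let $c_1,\ldots,c_m\in E$ be $\Q$-linearly independent, $u\in F$ and $v_1,\ldots,v_m\in F^*$. Then $du+\sum c_i\,dv_i/v_i$ vanishes in $\Omega^1(F/E)$ if and only if $u,v_1,\ldots,v_m\in E$.
\end{fact}

Let $(F,\partial)$ be a differential field with field of constants $C$. If $E$ is a differential subfield containing $C$, the Lie derivative acts on $\Omega^1(F/E)$ by $\Lie(a\,db)=a'\,db+a\,d(b')$. The forms in its kernel are called \emph{horizontal}.

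\begin{lem}\label{lem-horizontal}
Let $\eta_1,\ldots,\eta_n\in\Omega^1(F/E)$ be horizontal and $C$-linearly independent. Then they are $F$-linearly independent. The horizontal forms in their $F$-span are their $C$-linear combinations, and every $\Lie$-stable subspace of this span is generated by horizontal forms.
\end{lem}

\begin{proof}
We have $\Lie(\sum\lambda_i\eta_i)=\sum\lambda_i'\eta_i$. A subspace of $F^n$ stable under differentiation has a basis in $C^n$. Indeed, if $b$ belongs to its reduced echelon basis, then $b'$ lies in the subspace and vanishes at every pivot, so $b'=0$. Apply this to the space of linear relations between the $\eta_i$, and then to the given subspace.
\end{proof}

A \emph{Liouville form} on $F$ is a form
\begin{equation}\label{eq-Liouville}
\omega=du+\sum_{i=1}^m c_i\frac{dv_i}{v_i}\in\Omega^1(F/C),\qquad c_i\in C.
\end{equation}
The expression \eqref{eq-Liouville} is \emph{reduced} if the $c_i$ are $\Q$-linearly independent. Any expression can be made reduced, without changing $u$, by taking a basis of the group generated by the $c_i$ and replacing the $v_i$ by monomials in them. We have
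$$\omega(\partial)=u'+\sum c_i\,v_i'/v_i\quad\text{and}\quad\Lie\omega=d(\omega(\partial)).$$

\begin{defn}
We denote by $I(F)$ the $C$-vector space of Liouville forms $\omega$ with $\omega(\partial)=0$. We denote by $\Lambda(F)\subset F$ the $\Q$-vector space spanned by the $v_i'/v_i$, where $v_i$ ranges over the elements occurring in the reduced expressions of the forms in $I(F)$.
\end{defn}

The elements of $I(F)$ are horizontal. If $F\subset N$, then $\Lambda(F)\subset\Lambda(N)$, even if $N$ has more constants than $F$.

\begin{lem}\label{lem-basic}
Let $E$ be an algebraically closed field with $C\subset E\subset F$.
\begin{itemize}
\item[(i)] The map $F/E\oplus(C\otimes_\Q F^*/E^*)\to\Omega^1(F/E)$ which sends $(u,\sum c_i\otimes v_i)$ to $du+\sum c_i\,dv_i/v_i$ is injective.
\item[(ii)] If $E$ is a differential field, then $F\otimes_C(I(F)/I(E))\to\Omega^1(F/E)$ is injective. In particular $\dim_C I(F)/I(E)\leq\td(F/E)$.
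\item[(iii)] If $F=C\langle a\rangle^{alg}$ for a finite tuple $a$, then $\dim_CI(F)$ and $\dim_\Q\Lambda(F)$ are finite.
\end{itemize}
\end{lem}

By (i), a Liouville form has a well-defined \emph{exact part} in $F/E$ and \emph{logarithmic part} in $C\otimes F^*/E^*$. The \emph{support} of the logarithmic part is the smallest $\Q$-subspace $V\subset F^*/E^*$ such that it lies in $C\otimes V$. The support is spanned by the $v_i$ of any reduced expression.

\begin{proof}
Part (i) is Fact \ref{fact-Ros} applied to a reduced expression. The same fact shows that the kernel of $I(F)\to\Omega^1(F/E)$ is $I(E)$, and Lemma \ref{lem-horizontal} then gives (ii).

For (iii), the forms $da$ generate $\Omega^1(F/C)$ as a module over the left Noetherian ring $F[\partial]$. So the submodule $F\cdot I(F)$ is generated by finitely many elements of $I(F)$. As they are horizontal, they span it over $F$, and they span $I(F)$ over $C$ by Lemma \ref{lem-horizontal}. The space $\Lambda(F)$ is the image under $v\mapsto v'/v$ of the sum of their supports in $F^*/C^*$.
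\end{proof}

\subsection{Exponential algebraicity as a linear pregeometry}
Let $K$ be a differentially closed field with field of constants $C$. For an algebraically closed field $C\subset N\subset K$, not necessarily differential, set
$$\Gamma(N)=\{(y,x)\in N^*\times N\mid y'/y=x'\},\quad\Theta(N)=\{dy/y-dx\mid(y,x)\in\Gamma(N)\}.$$
For such fields $N_0\subset N$ of finite transcendence degree over $C$, the predimension
$$\delta(N/N_0)=\td(N/N_0)-\dim_\Q\Gamma(N)/\Gamma(N_0)$$
is additive in towers. The \emph{exponential transcendence degree} $\etd(a/C)$ of a finite tuple $a$ is the minimum of $\delta(N/C)$ over the fields $N$ containing $a$. It is the dimension function of a pregeometry $\ecl$ on $K$, see \cite{Kirby09} and \cite[Section 2]{JK}. Exponential algebraicity and independence always refer to this pregeometry. By \cite[Theorem C]{JK}, holomorphic functions are dependent for it exactly when they locally satisfy a nonzero holomorphic relation definable in $\mathbb R_{\mathrm{RE}}$.

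\begin{fact}[{\cite[Theorem 3]{Ax}}]\label{fact-Ax}
Let $\Delta$ be a set of derivations of a field $N$ of characteristic zero, with common kernel $N_0$. Let $x_1,\ldots,x_r\in N$ be $\Q$-linearly independent modulo $N_0$ and let $y_1,\ldots,y_r\in N^*$ satisfy $Dy_i/y_i=Dx_i$ for all $D\in\Delta$. Then $\td(N_0(x,y)/N_0)\geq r+\operatorname{rank}(Dx_i)_{D,i}$.
\end{fact}

The description of exponential algebraic closure by derivations is due to Kirby \cite{Kirby09,Kirby10}. We include a proof of the form we use.

\begin{lem}\label{lem-linear}
For a finite tuple $a$ from $K$, $\etd(a/C)$ equals the dimension $e$ of the span of $da$ in $\Omega^1(K/C)/K\cdot\Theta(K)$.
\end{lem}

\begin{proof}
Let $N\supset C(a)$ be algebraically closed of finite transcendence degree over $C$. A $\Q$-basis of $\Gamma(N)/\Gamma(C)$ gives forms which are independent over $C$ by Lemma \ref{lem-basic}(i), and hence over $K$ by Lemma \ref{lem-horizontal}. So $Q(N)=\Omega^1(N/C)/N\cdot\Theta(N)$ has dimension $\delta(N/C)$, and $e\leq\delta(N/C)$.

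Now take $N$ so large that the span of $da$ in $Q(N)$ has dimension $e$. Let $\Delta$ be the space of derivations of $N$ over $C(a)$ which annihilate $\Theta(N)$. It has dimension $d=\delta(N/C)-e$. Let $N_0$ be its common kernel and let $(y_i,x_i)_{i\leq r}$ be a basis of $\Gamma(N)/\Gamma(N_0)$. If $(y,x)\in\Gamma(N)$ and $x\in N_0$, then $y\in N_0$. So the $x_i$ are $\Q$-linearly independent modulo $N_0$, and Fact \ref{fact-Ax} gives $\td(N_0(x,y)/N_0)\geq r+\rho$, where $\rho=\operatorname{rank}(Dx_i)$. The elements of $\Delta$ which kill the $x_i$ also kill the $y_i$, and they form a space of dimension $d-\rho$. Hence $\td(N/N_0(x,y))\geq d-\rho$. Therefore $\delta(N/N_0)\geq d$, that is, $\delta(N_0/C)\leq e$.
\end{proof}

\section{Exponentially algebraic relations}

In this section, we prove Theorem \ref{intro-B}, together with a rigidity property of first integrals which replaces Galois theory in the rest of the text.

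\subsection{Proof of Theorem B}

\begin{theorem}[Theorem B]\label{thmB}
Let $k\subset L\subset K$ be differential fields with the same constants $C$, with $K$ differentially closed. Then $f_1,\ldots,f_n\in L$ are exponentially algebraically independent over $k$ if and only if the $df_i$ are linearly independent in $\Omega^1(L/k)$ modulo the $L$-span of $I(L)$. If $\td(L/k)$ is finite, then $\etd(L/k)=\td(L/k)-\dim_C I(L)/I(k)$.
\end{theorem}

\begin{proof}
We first check that $I(K)=C\cdot\Theta(K)$. Clearly $\Theta(K)\subset I(K)$. Conversely, let $\omega\in I(K)$ be written as in \eqref{eq-Liouville} and choose $x_i\in K$ with $x_i'=v_i'/v_i$. Then $u+\sum c_ix_i$ is a constant, so that
\begin{equation}\label{eq-theta}
\omega=\sum c_i\Big(\frac{dv_i}{v_i}-dx_i\Big).
\end{equation}

Since $L$ is a differential field, the subspace $K\cdot I(K)\cap K\cdot\Omega^1(L/C)$ of $\Omega^1(K/C)$ is stable under $\Lie$. So is its intersection with the span of any finite subset of $I(K)$. By Lemma \ref{lem-horizontal}, it is spanned by elements of $I(K)$. These vanish in $\Omega^1(K/L)$, so they lie in $I(L)$ by Lemma \ref{lem-basic}(ii). Thus
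$$K\cdot\Theta(K)\cap K\cdot\Omega^1(L/C)=K\cdot I(L).$$
By Lemma \ref{lem-linear}, the pregeometry induced on $L$ is therefore linear dependence of differentials in $\Omega^1(L/C)/L\cdot I(L)$. Localizing at $k$ gives the first assertion. The second follows from Lemma \ref{lem-basic}(ii).
\end{proof}

In particular the choice of $K$ plays no role. We call an extension $L/k$ of differential fields with the same constants \emph{exponentially algebraic} if
$$\dim_C I(L)/I(k)=\td(L/k)<\infty.$$
If $k\subset M\subset L$, then $L/k$ is exponentially algebraic if and only if $M/k$ and $L/M$ are, by the inequality in Lemma \ref{lem-basic}(ii).

\begin{cor}\label{cor-criterion}
An element $f$ of an extension of $k$ without new constants is exponentially algebraic over $k$ if and only if the extension $k\langle f\rangle^{alg}/k$ is exponentially algebraic.
\end{cor}

\begin{proof}
Set $L=k\langle f\rangle^{alg}$. If $f\in\ecl(k)$, then $df$ lies in the span in $\Omega^1(L/k)$ of finitely many elements of $I(L)$. This span is $\Lie$-stable, so it contains every $df^{(j)}$ and equals $\Omega^1(L/k)$. The converse is immediate from the theorem.
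\end{proof}

The following computation is a form of the classical theorem of Liouville.

\begin{lem}\label{lem-Liouville}
Let $L=k(t_1,\ldots,t_n)^{alg}$ have the same constants as $k$, with the $t_i$ algebraically independent over $k$. Assume that for each $i$ we have $t_i'=a_i$ or $t_i'/t_i=a_i$ with $a_i\in k$. Then $\Lambda(L)\subset k$ and
$$I(L)/I(k)\simeq\Big\{\lambda\in C^n\;\Big|\;\sum\lambda_ia_i\in\EE(k)\Big\}.$$
\end{lem}

\begin{proof}
Let $\eta_i$ be $dt_i$ or $dt_i/t_i$ accordingly. These forms give a horizontal basis of $\Omega^1(L/k)$, so the image of any $\omega\in I(L)$ is $\sum\lambda_i\eta_i$ for a unique $\lambda\in C^n$. By Fact \ref{fact-Ros}, $\omega-\sum\lambda_i\eta_i$ is a Liouville form on $k$. This gives $\Lambda(L)\subset k$, and evaluating on $\partial$ gives $\sum\lambda_ia_i\in\EE(k)$. Conversely, if $\sum\lambda_ia_i=\eta(\partial)$ for a Liouville form $\eta$ on $k$, then $\sum\lambda_i\eta_i-\eta\in I(L)$.
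\end{proof}

\subsection{Rigidity and differential Galois theory}

\begin{lem}\label{lem-rigid}
For every small differential subfield $F$ of $\UU$, we have $\Lambda(F\CC)\subset F$.
\end{lem}

\begin{proof}
An element of $\Lambda(F\CC)$ lies in $\Lambda(N)$, where $N=\CC\langle a\rangle^{alg}$ for some finite tuple $a$ from $F$. The set $\Lambda(N)$ is countable by Lemma \ref{lem-basic}(iii), and it is invariant under $\Aut(\UU/a)$. An element outside $\acl(a)$ has uncountably many conjugates over $a$. So $\Lambda(N)\subset\acl(a)\subset F$.
\end{proof}

Let $P$ be a strongly normal extension of $k$ in the sense of \cite[Chapter VI]{Kolchin}; here $P$ is not algebraically closed. Its Galois group $G$ is connected. Let $\overline G\simeq\Ga^r\times\Gm^s$ be the largest commutative linear quotient of $G$. The corresponding subfield is $P_0=k(t_1,\ldots,t_{r+s})$, where the $t_i$ are algebraically independent, $t_i'=a_i\in k$ for $i\leq r$ and $t_i'/t_i=a_i\in k$ for $i>r$.

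\begin{cor}\label{cor-Galois}
Elements of $P$ which are algebraically independent over $P_0$ are exponentially algebraically independent over $P_0$. Moreover
$$\etd(P/k)=\dim G-\dim\overline G+\rho,$$
where $\rho$ is the dimension of the $C$-span of $a_1,\ldots,a_{r+s}$ in $k/\EE(k)$.
\end{cor}

\begin{proof}
Let $L=P^{alg}$ and let $F$ be a conjugate of $L$ which is independent from $L$ over $k$. Strong normality gives $L\subset F\CC$, so $\Lambda(L)\subset L\cap F=k$ by Lemma \ref{lem-rigid}. Hence a reduced expression \eqref{eq-Liouville} of an element of $I(L)$ satisfies $v_i'/v_i\in k$, and then $u'\in k$. Taking traces and norms, we see that $u$ and some positive powers of the $v_i$ lie in $P$. Each of these generates a Picard--Vessiot extension of $k$ with commutative group, so it lies in $P_0$. Thus $I(L)=I(P_0^{alg})$, and we conclude by Theorem \ref{thmB} and Lemma \ref{lem-Liouville}.
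\end{proof}

The strongly normal extension attached to an exponentially algebraic internal type is generated by realizations of that type, so it has $\etd(P/k)=0$. The formula then gives $G\simeq\Ga^r\times\Gm^s$ and $a_i\in\EE(k)$. This is Theorem B of \cite{JK} over an arbitrary base. At the other extreme, if $G$ is semisimple or an abelian variety, then algebraic and exponentially algebraic independence over $k$ agree on $P$.

\section{Minimal types with a first integral}

In this section, we prove Theorem \ref{intro-C}. A minimal type $p$ over $k$ is \emph{geometrically trivial} if pairwise independent realizations are independent. Such a type is orthogonal to the constants. It is \emph{$\omega$-categorical} if for $a\models p$ the field $k\langle a\rangle^{alg}$ contains only finitely many realizations of $p$.

\begin{fact}[Hrushovski and Sokolovi\'c \cite{HS}, see also \cite{MMP}]\label{fact-HS}
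The Manin kernel $A^\sharp$ of a simple abelian variety $A$ which does not descend to the constants is a strongly minimal subgroup of $A(\UU)$, orthogonal to the constants. A minimal type which is orthogonal to the constants and not geometrically trivial is nonorthogonal to the generic type of such a group.
\end{fact}

\subsection{Affine symmetries}

\begin{lem}\label{lem-affine}
Let $w\in\UU^m$ and assume that $q=\tp(w/k)$ is minimal and orthogonal to the constants. Then only finitely many realizations of $q$ have the form $Aw+b$ with $A\in\mathrm{GL}_m(\Q)$ and $b\in k^m$.
\end{lem}

\begin{proof}
By minimality, a realization of $q$ outside a small differential field $F\supset k$ is independent from $F$. So orthogonality gives:
\begin{equation}\label{eq-orth}
\text{no realization of $q$ has its coordinates in $F\CC$ unless they are in $F$.}
\end{equation}
Let $H$ be the stabilizer in $\mathrm{GL}_m(\CC)\ltimes\UU^m$ of the Kolchin closure of $q$. It is a $k$-definable group which contains all the pairs $(A,b)$ of the statement. If $h\in H$ is independent from $w$ over $k$, then $hw\models q$. We show that the orbit $Hw$ is finite.

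First, $H$ contains no nonzero translation $b$. Otherwise $\{c\in\CC\mid cb\in H\}$ is an infinite definable subgroup of $\CC$, so it equals $\CC$. Take $w_1\models q$ independent from $b$, set $F=k\langle b,w_1\rangle^{alg}$ and take $c\in\CC\setminus F$. Then $w_1+cb$ realizes $q$ and contradicts \eqref{eq-orth}.

Consequently every $h=(A,b)\in H$ is definable over $k$ and $A$. Set $F=k\langle w\rangle^{alg}$ and take $h$ generic in $H$ over $F$. Then $hw$ realizes $q$ and has coordinates in $F\CC$, hence in $F$ by \eqref{eq-orth}. So the coset of the stabilizer of $w$ which contains $h$ is $F$-definable. As $h$ is generic, this stabilizer has finite index in $H$.
\end{proof}

\begin{Prop}\label{prop-orbits}
Let $p=\tp(a/k)$ be minimal and orthogonal to the constants, and set $L=k\langle a\rangle^{alg}$. If $I(L)\neq I(k)$, then $\Aut(L/k)$ has finite orbits on $L$, and $p$ is geometrically trivial and $\omega$-categorical.
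\end{Prop}

\begin{proof}
Every $t\in L\setminus k$ is interalgebraic with $a$, so $t'\notin k$ and $t'/t\notin k$. Let $V\subset L^*/k^*$ be the sum of the supports of the logarithmic parts of the elements of $I(L)$. It is invariant under $\Aut(L/k)$, and it is finite-dimensional because $I(L)/I(k)$ is. It is nonzero: if a reduced expression of $\omega\in I(L)$ has all its $v_i$ in $k$, then $u'\in k$, so $u\in k$ and $\omega\in I(k)$.

Let $v_1,\ldots,v_m$ lift a basis of $V$ and set $w=(v_1'/v_1,\ldots,v_m'/v_m)$. Then $w\notin k^m$, so $L=k\langle w\rangle^{alg}$. Every $\sigma\in\Aut(L/k)$ acts on $V$ by a rational matrix, so
$$\sigma(w)=Aw+b\quad\text{with } A\in\mathrm{GL}_m(\Q),\ b\in k^m.$$
By Lemma \ref{lem-affine}, the orbit of $w$ is finite. Hence all the orbits are finite.

Assume that $p$ is not geometrically trivial. By Fact \ref{fact-HS}, there is $F\supset k$, independent from $a$, over which $a$ is interalgebraic with a generic point $g$ of a Manin kernel. Since $\Lambda(L)\not\subset k$ and $L\cap F=k$, we have $\Lambda(LF)\not\subset F$, so $I(LF)\neq I(F)$. By the first part, $\Aut(LF/F)$ has finite orbits. But $g,2g,3g,\ldots$ are distinct generic points, each interalgebraic with $g$, so they lie in one orbit. This is a contradiction.

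Finally, a realization of $p$ in $L$ is interalgebraic with $a$, so it lies in the finite orbit of $a$. Hence $p$ is $\omega$-categorical.
\end{proof}

\subsection{Proof of Theorem C}

\begin{theorem}[Theorem C]\label{thmC}
Let $p$ be a minimal type over $k$ which is orthogonal to the constants, and let $a_1,\ldots,a_r$ realize $p$. If $k\langle a_1,\ldots,a_r\rangle^{alg}$ contains elements which are algebraically independent but exponentially algebraically dependent over $k$, then $p$ is geometrically trivial and $\omega$-categorical.
\end{theorem}

\begin{proof}
We may assume that the $a_j$ are independent. The fields $L_j=k\langle a_1,\ldots,a_j\rangle^{alg}$ have no new constants. By Theorem \ref{thmB} we have $I(L_r)\neq I(k)$, so $I(L_j)\neq I(L_{j-1})$ for some $j$. By Proposition \ref{prop-orbits}, the nonforking extension of $p$ to $L_{j-1}$ is geometrically trivial and $\omega$-categorical. Triviality is invariant under nonforking extension. Every realization of $p$ in $k\langle a_j\rangle^{alg}$ realizes this extension, so $p$ is also $\omega$-categorical.
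\end{proof}

\section{The theorems about integration}

In this section, we prove Theorems \ref{intro-A} and \ref{intro-D}.

\subsection{Irreducible extensions}
We first show that exponentially algebraic types are isolated over finitely generated fields. This allows us to pass from minimal types to strongly minimal sets.

\begin{Prop}\label{prop-isolated}
Let $k=C\langle b\rangle^{alg}$, where $C$ is the field of constants of $k$ and $b$ is a finite tuple. If $L/k$ is exponentially algebraic, then every finite tuple from $L$ has an isolated type over $k$.
\end{Prop}

\begin{proof}
By Lemma \ref{lem-basic}(iii), $I(L)$ has a finite basis
$$\omega_j=du_j+\sum_{i=1}^m c_{ji}\frac{dv_i}{v_i},\qquad j=1,\ldots,s,$$
where we take $v_1,\ldots,v_m$ multiplicatively independent modulo $C^*$. The matrix $(c_{ji})$ has rank $s$, because $I(L)$ contains no nonzero exact form. Let $Z$ be the $C$-span of the $v_i'/v_i$ and let $\tau\neq0$ be the Wronskian of a basis of $Z$.

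Since $\td(L/k)$ is finite, there is a differential subring $R\subset L$, finitely generated as a $k$-algebra, with $L=\mathrm{Frac}(R)^{alg}$, which contains the given tuple, the $u_j$, the $v_i^{\pm1}$ and $\tau^{-1}$. Let $K_0$ be a differential closure of $k$. Its field of constants is $C$, and by existential closedness there is a differential $k$-homomorphism $\phi:R\to K_0$.

Since $\phi(\tau)\neq0$, $\phi$ is injective on $Z$. So the $\phi(v_i)$ are multiplicatively independent modulo $C^*$. By Lemma \ref{lem-basic}(i), the forms $d\phi(u_j)+\sum_i c_{ji}\,d\phi(v_i)/\phi(v_i)$ are $s$ independent elements of $I(L_1)$, where $L_1=\mathrm{Frac}(\phi(R))^{alg}$. Hence
$$\td(L_1/k)\geq s-\dim_C I(k)=\td(L/k),$$
and $\phi$ is injective. The type of the tuple is thus realized in $K_0$, so it is isolated.
\end{proof}

We call $L/k$ \emph{irreducible} if $L\neq k$ and no algebraically closed differential field lies strictly between $k$ and $L$.

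\begin{Prop}\label{prop-irreducible}
Let $L/k$ be irreducible and exponentially algebraic. Assume that no $t\in L\setminus k$ satisfies $t'\in k$ or $t'/t\in k$. Then some element of $L\setminus k$ is fixed by $\Aut(L/k)$, and every such element is of Lambert type over $k$.
\end{Prop}

\begin{proof}
Let $n=\td(L/k)$ and let $\omega_1,\ldots,\omega_n\in I(L)$ be a basis modulo $I(k)$.

\begin{claim}
For every small differential field $F\supset k$, either $L\subset F$ or $L$ is algebraically independent from $F\CC$ over $k$.
\end{claim}

\begin{proof}[Proof of the claim]
Set $N=LF\CC$ and assume that $\td(N/F\CC)<n$. The images of the $\omega_j$ in $\Omega^1(N/F\CC)$ are horizontal and linearly dependent. By Lemma \ref{lem-horizontal}, some combination $\omega=\sum\gamma_j\omega_j$ with $\gamma\in\CC^n\setminus\{0\}$ vanishes in $\Omega^1(N/F\CC)$.

The logarithmic parts of the $\omega_j$ in $C\otimes L^*/k^*$ are $C$-linearly independent. Indeed, an element of $I(L)$ with zero logarithmic part has $u'\in k$, so $u\in k$, and it lies in $I(k)$. They remain $\CC$-linearly independent in $\CC\otimes L^*/k^*$. So $\omega$ has a reduced expression $du+\sum c_i\,dv_i/v_i$ with $u\in N$, $c_i\in\CC$, $v_i\in L$ and, say, $v_1\notin k$.

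By Fact \ref{fact-Ros}, $u$ and the $v_i$ lie in $F\CC$. Therefore $v_1'/v_1\in\Lambda(F\CC)\subset F$ by Lemma \ref{lem-rigid}. By assumption $v_1'/v_1\notin k$. So $L\cap F\neq k$, and irreducibility gives $L\subset F$.
\end{proof}

By the claim, the type of any element of $L\setminus k$ is minimal and orthogonal to the constants. By Proposition \ref{prop-orbits}, it is geometrically trivial and the orbit of the element under $\Aut(L/k)$ is finite. One of the elementary symmetric functions of this orbit lies outside $k$, and it is fixed by $\Aut(L/k)$.

Let $t\in L\setminus k$ be any fixed element. Then $L=k\langle t\rangle^{alg}$, which gives condition (a) in the definition of Lambert type. If a realization $\tilde t$ of $\tp(t/k)$ is not independent from $t$, then $k\langle\tilde t\rangle^{alg}=L$. So $t\mapsto\tilde t$ extends to an automorphism of $L/k$, and $\tilde t=t$. Distinct realizations are thus pairwise independent, and triviality gives (c).

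For (b), choose $k_0=C\langle b\rangle^{alg}\subset k$, with $b$ finite, such that $t$ is independent from $k$ over $k_0$ and the $\omega_j$ lie in $I(L_0)$, where $L_0=k_0\langle t\rangle^{alg}$. Then $L_0/k_0$ is exponentially algebraic. So $\tp(t/k_0)$ is minimal and, by Proposition \ref{prop-isolated}, isolated. A formula isolating it is strongly minimal.
\end{proof}

\subsection{Proof of Theorem A}
Recall that $f$ is \emph{elementary} over $k$ if it lies in a field obtained from $k$ by finitely many algebraic extensions and adjunctions of exponentials and logarithms.

\begin{theorem}[Theorem A]\label{thmA}
Let $f$ lie in an extension of $k$ without new constants. Then $f$ is exponentially algebraic over $k$ if and only if $k\langle f\rangle^{alg}$ is reached from $k$ by a tower of steps of kinds \textup{(L)}, \textup{(E)} and \textup{(W)}. For any such tower, $f$ is elementary over $k$ if and only if no step is of kind \textup{(W)}.
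\end{theorem}

\begin{proof}
A step of kind (L) or (E) is exponentially algebraic by Lemma \ref{lem-Liouville}, and a step of kind (W) is so by definition. If there is a tower, $f$ is therefore exponentially algebraic.

Conversely, let $f$ be exponentially algebraic. By Corollary \ref{cor-criterion}, there is a finite maximal chain $k=k_0\subsetneq\cdots\subsetneq k_l=k\langle f\rangle^{alg}$, and its steps are irreducible and exponentially algebraic. Assume that some $t\in k_j\setminus k_{j-1}$ has its derivative or its logarithmic derivative in $k_{j-1}$. Then $k_j=k_{j-1}(t)^{alg}$, and the step is of kind (L) or (E) by Lemma \ref{lem-Liouville}. Otherwise the step is of kind (W) by Proposition \ref{prop-irreducible}.

In a step of kind (L) or (E), $t_j$ has the form $u+\sum c_i\log v_i$ or $\exp(u+\sum c_i\log v_i)$ with $u,v_i\in k_{j-1}$. So $f$ is elementary if only these kinds occur.

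Finally, assume that $f$ is elementary. Then $k_l\subset F_s$ for a tower with $F_0=k$ and $F_{i+1}=F_i(y_i)^{alg}$, where $y_i'$ or $y_i'/y_i$ lies in $F_i$. Suppose that $t_j$ is of Lambert type over $k_{j-1}$, and let $i$ be maximal with $t_j\notin k_{j-1}F_i$. By minimality, $t_j$ is independent from $k_{j-1}F_i$ over $k_{j-1}$. It is algebraic over this field together with $y_i$, whose type is internal to the constants. So $\tp(t_j/k_{j-1})$ is nonorthogonal to the constants, which is impossible for a geometrically trivial type.
\end{proof}

\subsection{Proof of Theorem D}
Let $\MM$ be the union of the fields $\MM(\mathbb P^1\setminus\Sigma)$ of meromorphic functions, where $\Sigma$ ranges over the closed countable sets. Let $\Alg$ be its algebraic closure, with the derivation $d/dz$. Its field of constants is $\C$. Finitely many elements of $\Alg$ can be viewed as meromorphic functions on a connected finite branched cover of some $\mathbb P^1\setminus\Sigma$, see \cite[\S8]{Forster}. Their branches are the finite-valued germs with countably many singularities.

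Every $x\in\Alg$ has an exponential in $\Alg$, as one sees by adding to $\Sigma$ the images of the poles of $x$. Let $\Alg_{\exp}$ be the smallest algebraically closed subfield of $\Alg$ which contains $\C(z)$ and is closed under exponentials. Logarithms do not exist in $\Alg$ in general, but those which occur in first integrals do.

\begin{lem}\label{lem-log}
If $du+\sum c_i\,dv_i/v_i$ is a reduced expression of an element of $I(\Alg)$, then every $v_i$ has a logarithm in $\Alg$.
\end{lem}

\begin{proof}
View $u$ and the $v_i$ as functions on a cover $X$, on which $\sum c_i\,dv_i/v_i=-du$ as meromorphic differentials. Along any loop avoiding the zeros and poles, we get $\sum c_i\oint dv_i/v_i=0$. The integrals lie in $2\pi i\mathbb Z$ and the $c_i$ are $\Q$-linearly independent, so all the integrals vanish. Hence each $v_i$ has no zeros or poles and has a holomorphic logarithm on $X$.
\end{proof}

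For $g$ meromorphic on $\{|z|\geq R\}$, let $T(r,g)=m(r,g)+N(r,g)$ be its Nevanlinna characteristic, where only the poles in $R\leq|z|\leq r$ are counted. We write $\varphi\lesssim\psi$ if $\varphi(r)\leq c\,(\psi(r)+\log r)$ for some constant $c$ and all large $r$ outside a set of finite measure.

\begin{fact}\label{fact-Nev}
For functions meromorphic on $\{|z|\geq R\}$, the following hold.
\begin{itemize}
\item[(i)] $T(r,g+h)$ and $T(r,gh)$ are $\lesssim T(r,g)+T(r,h)$, and $T(r,1/g)$ and $T(r,g')$ are $\lesssim T(r,g)$. If $g$ is a root of a monic polynomial with coefficients $a_j$, then $T(r,g)\lesssim\sum T(r,a_j)$.
\item[(ii)] If $g$ has no poles, then $\log^+\log^+\max_{|z|=r}|g|\lesssim\log^+T(r,g)$.
\item[(iii)] If $T(r,g)\lesssim0$, then $g$ is meromorphic at $\infty$.
\end{itemize}
\end{fact}

For functions meromorphic on $\C$, these are standard consequences of the first main theorem, the lemma on the logarithmic derivative and Borel's growth lemma \cite[Chapters 1 and 2]{Hayman}. The general case follows by writing $g=g_1g_2$, with $g_1$ meromorphic on $\C$ (entire if $g$ has no poles) and $g_2$ meromorphic at $\infty$, so that $T(r,g)=T(r,g_1)+O(\log r)$. To obtain this factorization, remove the zeros and poles by Weierstrass products, write the quotient as $z^me^h$ and split the Laurent series of $h$.

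\begin{Prop}\label{prop-growth}
Let $x_1,\ldots,x_m,v_1,\ldots,v_m\in\Alg$ satisfy $v_i'/v_i=x_i'$, and assume that they are not all algebraic over $\C(z)$. Then some algebraically closed differential subfield $S$ of $\Alg$ contains $\C(z)$ and all the $x_i$, but not all the $v_i$.
\end{Prop}

\begin{proof}
Let $\mathcal F$ and $\mathcal G$ be the sets of coefficients of the minimal polynomials over $\MM$ of the $x_i$ and of the $v_i$ respectively. Let $\Sigma$ be the set of points of $\mathbb P^1$ at which some element of $\mathcal F\cup\mathcal G$ does not extend meromorphically. It is closed and countable, and it is nonempty by assumption. So it has an isolated point. A M\"obius transformation only multiplies the derivation by a rational function, so we may assume that this point is $\infty$. Then $Y=\mathbb P^1\setminus\Sigma$ contains some $\{|z|\geq R\}$.

The $x_i$ and $v_i$ are meromorphic on a connected branched cover $\pi:X\to Y$ of finite degree $d$. On $X$, the differential $dv_i/v_i=dx_i$ has at most simple poles and has no residues, so it is holomorphic. Adding constants to the $x_i$, we may assume that $v_i=e^{x_i}$ with $x_i$ holomorphic. In particular the elements of $\mathcal F\cup\mathcal G$ are holomorphic on $Y$. Set
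$$T(r)=1+\sum_{g\in\mathcal G}T(r,g),\qquad S_0=\{g\in\MM(Y)\mid T(r,g)\lesssim\log T(r)\}.$$
By Fact \ref{fact-Nev}(i), $S_0$ is a subfield containing $\C(z)$, stable under $d/dz$ and relatively algebraically closed in $\MM(Y)$.

\begin{claim}
$\mathcal F\subset S_0$.
\end{claim}

\begin{proof}[Proof of the claim]
Fix $x=x_i$. Let $B=B(r)$ be the maximum of $1+(\operatorname{Re}x)^+$ on the preimage of the annulus $R\leq|z|\leq r$. We have $\operatorname{Re}x=\log|v_i|\leq\log(1+\sum_{g\in\mathcal G}|g\circ\pi|)$. So the maximum principle and Fact \ref{fact-Nev}(ii) give $\log B\lesssim\log T$.

Over the annulus we have $\operatorname{Re}(B-x)\geq1$. Using the principal logarithm and counting multiplicities, the function
$$\Phi(z)=\sum_{\pi(q)=z}\operatorname{Log}(B-x(q))$$
is holomorphic there. So the mean of $\operatorname{Re}\Phi$ on $|z|=r$ equals its mean on $|z|=R$, which is at most $d\log B+O(1)$. Every term of the sum has nonnegative real part, so that
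$$\log^+|x(q)|\leq\log(2B)+\operatorname{Re}\Phi(\pi(q)).$$
Hence the mean on $|z|=r$ of $\max_{\pi(q)=z}\log^+|x(q)|$ is $\lesssim\log T$. The coefficients of the minimal polynomial of $x$ have no poles and are bounded by $2^d\max_q\max(1,|x(q)|)^d$. So they lie in $S_0$.
\end{proof}

Thus $S=S_0^{alg}$ contains the $x_i$. Suppose that it contains all the $v_i$. Then the elements of $\mathcal G$ are algebraic over $S_0$, so they lie in $S_0$. This gives $T\lesssim\log T$, and hence $T\lesssim0$. By Fact \ref{fact-Nev}(iii), every element of $S_0\supset\mathcal F\cup\mathcal G$ is then meromorphic at $\infty$. This contradicts $\infty\in\Sigma$.
\end{proof}

\begin{theorem}[Theorem D]\label{thmD}
The elements of $\Alg$ which are exponentially algebraic over $\C(z)$ are exactly the elements of $\Alg_{\exp}$.
\end{theorem}

\begin{proof}
The elements of $\Alg_{\exp}$ are elementary, so they are exponentially algebraic. For the converse, set $k=\C(z)^{alg}$. We have $I(k)=0$, since $\Omega^1(k/\C)=k\,dz$. By Corollary \ref{cor-criterion}, it suffices to show that every exponentially algebraic extension $L/k$ inside $\Alg$ is contained in $\Alg_{\exp}$. We use induction on $m=\dim_\Q\Lambda(L)$, which is finite by Lemma \ref{lem-basic}(iii). If $m=0$, then $I(L)=0$ and $L=k$.

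Assume that $m>0$, so that $L\neq k$. Choose $v_1,\ldots,v_m$, occurring in reduced expressions of elements of $I(L)$, such that the $v_i'/v_i$ form a basis of $\Lambda(L)$. By Lemma \ref{lem-log}, they have logarithms $x_i\in\Alg$. Set $\theta_i=dv_i/v_i-dx_i$ and $M=k(x,v)^{alg}$. As in \eqref{eq-theta}, $I(L)$ is contained in the $\C$-span of the $\theta_i$. Since $I(L)$ spans $\Omega^1(L/k)$, the differentials of the elements of $L$ vanish in $\Omega^1(\Alg/M)$. So $L\subset M$, and $M=L(x)^{alg}$ is a differential field.

The span of the $\theta_i$ in $\Omega^1(M/k)$ contains $\Omega^1(L/k)$, hence the $dv_i$, hence the $dx_i$. So it is all of $\Omega^1(M/k)$. It follows that $M/k$ is exponentially algebraic, that the $\theta_i$ span $I(M)$, and that $\Lambda(M)=\Lambda(L)$.

Let $S$ be given by Proposition \ref{prop-growth} and set $L_1=M\cap S$. The extension $L_1/k$ is exponentially algebraic. If $v_i'/v_i\in\Lambda(L_1)$, then $v_i\in L_1$, so $\Lambda(L_1)$ is a proper subspace of $\Lambda(M)$. By induction $L_1\subset\Alg_{\exp}$. As the $x_i$ lie in $L_1$, we conclude that $L\subset M\subset\Alg_{\exp}$.
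\end{proof}

\section{Applications}

\subsection{Manin kernels and strongly minimal sets}
A minimal type which is locally modular is orthogonal to the constants. So Theorem \ref{thmC} gives the following answer to (Q1).

\begin{cor}\label{cor-Manin}
Let $p$ be a minimal type over $k$ which is locally modular and not geometrically trivial, for instance the generic type of a Manin kernel as in Fact \ref{fact-HS}. In the differential field generated over $k$ by any realizations of $p$, algebraically independent elements over $k$ are exponentially algebraically independent over $k$. In particular, no realization of $p$ is exponentially algebraic over $k$.
\end{cor}

The next statement answers (Q3).

\begin{cor}\label{cor-sm}
Let $X$ be a strongly minimal set defined over $k$. Assume that it has a point $a$ which is not algebraic over $k$, generates no new constants and is exponentially algebraic over $k$. Then exactly one of the following holds:
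\begin{itemize}
\item[(i)] $X$ has order one and $a$ is elementary over $k$;
\item[(ii)] the generic type of $X$ is geometrically trivial and $\omega$-categorical.
\end{itemize}
If $k=C\langle b\rangle^{alg}$ for a finite tuple $b$, then $X(k)$ is finite.
\end{cor}

\begin{proof}
The extension $k\langle a\rangle^{alg}/k$ is irreducible, so the tower of Theorem \ref{thmA} has one step. Kinds (L) and (E) give (i). Kind (W) gives (ii) by Proposition \ref{prop-orbits}. In the last assertion, the generic type of $X$ is isolated by Proposition \ref{prop-isolated}, so its realizations are cofinite in $X$.
\end{proof}

\subsection{Lambert equations of arbitrary order}
Let $k=\C(z)^{alg}$ and $n\geq1$. If $w+\exp_n(w)=z$, then the functions $x_1=w$ and $x_{i+1}=e^{x_i}$ satisfy
\begin{equation}\label{eq-cycle}
x_{i+1}\neq0,\quad x_{i+1}'=x_{i+1}x_i'\quad(1\leq i\leq n),\qquad x_1+x_{n+1}=z.
\end{equation}

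\begin{cor}\label{cor-order}
All the solutions of \eqref{eq-cycle} in $\UU$ have the same type over $k$, and $x_1$ is of Lambert type and of order $n$. In particular, if $w_1,\ldots,w_r$ are distinct holomorphic solutions of $w+\exp_n(w)=z$ on a domain, then the $rn$ functions $w_j^{(i)}$ with $0\leq i<n$ are algebraically independent over $\C(z)$.
\end{cor}

\begin{proof}
Differentiating the last equation gives $x_1'(1+x_2\cdots x_{n+1})=1$, so $x_1$ is not constant. By Fact \ref{fact-Ax} and induction, $x_1,\ldots,x_{n+1}$ are algebraically independent over $\CC$. Hence $x_1,\ldots,x_n$ are algebraically independent over $k$, and their derivatives are fixed rational functions of them. This determines the type, and $L=k(x_1,\ldots,x_n)^{alg}$ is a differential field with constants $\C$. The forms
$$\theta_i=\frac{dx_{i+1}}{x_{i+1}}-dx_i,\qquad i=1,\ldots,n,$$
are $\C$-linearly independent. So they form a basis of $I(L)$, and $L/k$ is exponentially algebraic.

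We show that $L/k$ is irreducible. Let $k\subsetneq M\subset L$ be a differential field. Then $I(M)=\{\sum\lambda_i\theta_i\mid\lambda\in V\}$ for a subspace $V\subset\C^n$ of dimension $\td(M/k)\geq1$. By Lemma \ref{lem-basic}(i), $M$ contains $\sum\lambda_ix_i$ for all $\lambda\in V$. Comparing transcendence degrees, $M$ is algebraic over $k$ and these linear forms. So if $\xi\in\C^n$ annihilates $V$, the derivation $\sum\xi_i\,\partial/\partial x_i$ of $L/k$ vanishes on $M$. Evaluating $\sum\lambda_i\theta_i$ on it gives
$$\sum_{i<n}\frac{\lambda_i\xi_{i+1}}{x_{i+1}}-\frac{\lambda_n\xi_1}{x_{n+1}}=0\quad\text{for all }\lambda\in V.$$
Thus $\lambda_i\xi_{i+1}=0$ for all $i$, with indices modulo $n$. It follows that if some $\lambda\in V$ has $\lambda_i\neq0$, then $V$ contains the $(i+1)$-th basis vector. Going around the cycle, we get $V=\C^n$ and $M=L$.

The element $x_2'/x_2=1/(1+x_2\cdots x_{n+1})$ of $\Lambda(L)$ is not in $k$. By irreducibility and Lemma \ref{lem-Liouville}, no $t\in L\setminus k$ has $t'\in k$ or $t'/t\in k$. By Proposition \ref{prop-irreducible}, it remains to see that every $\sigma\in\Aut(L/k)$ fixes $x_1$.

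The forms $\sigma\theta_1$ and $\sigma\theta_n$ are $\C$-linear combinations of the $\theta_i$. Comparing exact parts, $\sigma(x_1)$ is an affine function of $x_1,\ldots,x_n$ over $\C$. Comparing logarithmic parts, a power of $\sigma(x_{n+1})$ is a constant times a Laurent monomial in $x_2,\ldots,x_{n+1}$. But $\sigma(x_{n+1})=x_{n+1}+x_1-\sigma(x_1)$ is affine, with coefficient $1$ on $x_{n+1}$. Unique factorization gives $\sigma(x_{n+1})=x_{n+1}$, so $\sigma(x_1)=x_1$.
\end{proof}

This answers (Q2) and shows that steps of kind (W) of every order are needed in Theorem \ref{intro-A}.

\subsection{Equations with meromorphic solutions}
By Theorem \ref{thmD}, Abel's statement holds for every equation whose solutions are meromorphic on $\C$. This includes the first, second and fourth Painlev\'e equations \cite{GLS}. The first one has no elementary solution \cite{Nishioka}, and we obtain:

\begin{cor}
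No holomorphic solution of $y''=6y^2+z$, on any domain, is definable in $\mathbb R_{\mathrm{RE}}$.
\end{cor}

\end{document}
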